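\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Disk}{\mathbb D}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Div}{\mathrm{div}\,}

\title[An optimal bound for renormalized area]{An Optimal Isoperimetric Bound for the Renormalized Area of a Minimal Disk in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen Bernstein's inequality between renormalized area and conformal length for minimal disks and for area-minimizing surfaces in hyperbolic space. In codimension at least two, the new bound is attained by a disk for every conformal length in $[2\pi,4\pi)$.
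\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\Sigma$ is a complete embedded minimal surface in $\Hyp^n$, $n\geq 3$, with $C^2$-regular asymptotic boundary. For each $p_0\in\Hyp^n$,
$$
Vol_{\Hyp^n}(\Sigma\cap \bar B_R^{\Hyp^n}(p_0))=L_\infty\cosh R+\mathcal A(\Sigma)+o(1),\quad R\to\infty .
$$
The constant $\mathcal A(\Sigma)$ does not depend on $p_0$ and is the renormalized area of Graham--Witten \cite{GW} and Alexakis--Mazzeo \cite{AM}. The coefficient $L_\infty$ is the length of $\partial_\infty\Sigma$ in the round metric determined by $p_0$. Its supremum over $p_0$ is the conformal length $\lambda_c[\partial_\infty\Sigma]$. Bernstein \cite[Theorem 1.1]{B} proved that
\begin{equation}\label{BernsteinEqn}
\mathcal A(\Sigma)\leq-\lambda_c[\partial_\infty\Sigma]\leq-2\pi,
\end{equation}
and that both inequalities are strict unless $\Sigma$ is a totally geodesic $\Hyp^2$. Nguyen \cite{Ng} independently showed that $\mathcal A(\Sigma)\leq-\frac12(\cosh d+\frac{1}{\cosh d})L_\infty$, where $d=\dist(p_0,\Sigma)$. The extra factor depends on the position of $\Sigma$ and equals one when $p_0\in\Sigma$. See \cite{GNT} for a gap theorem for critical points of $\mathcal A$.

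We improve \eqref{BernsteinEqn} by a term that depends only on the conformal length. The extremal boundaries are the curves
$$
\Gamma_\alpha=\{(e^{i\theta}\cos\alpha,\,e^{2i\theta}\sin\alpha):\theta\in\Real\}\subset\mathbb S^3,\qquad 0\leq\alpha<\pi/2 .
$$

\begin{thm}\label{MainThm}
Let $\lambda=\lambda_c[\partial_\infty\Sigma]$. If $\Sigma\subset\Hyp^n$ is a disk, then
\begin{equation}\label{MainEqn}
\mathcal A(\Sigma)\leq-\lambda-\frac{(\lambda-2\pi)(4\pi-\lambda)}{\lambda}=-6\pi+\frac{8\pi^2}{\lambda},
\end{equation}
with equality if and only if $\partial_\infty\Sigma$ is M\"obius equivalent to some $\Gamma_\alpha$. When $n\geq4$, equality occurs for every $\lambda\in[2\pi,4\pi)$.

If instead $\Sigma$ is area-minimizing, of any topological type, then for every integer $m\geq1$
\begin{equation}\label{MinimizerEqn}
\mathcal A(\Sigma)\leq-\lambda-\frac{(\lambda-2\pi m)(2\pi(m+1)-\lambda)}{\lambda}.
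\end{equation}
\end{thm}

Here area-minimizing may be understood for integral currents or mod $2$. The bound \eqref{MainEqn} is stronger than \eqref{BernsteinEqn} when $2\pi<\lambda<4\pi$. In that range, for disks and $n\geq4$, it is the best possible bound in terms of $\lambda$. For $n=3$ only round circles give equality. The bounds \eqref{MinimizerEqn} improve on \eqref{BernsteinEqn} whenever $\lambda\notin2\pi\mathbb Z$.

When $\lambda$ is close to $2\pi$, no hypothesis on $\Sigma$ is needed.

\begin{cor}\label{AllCor}
There is $\Lambda_n>2\pi$ so that \eqref{MainEqn} holds for every $\Sigma\subset\Hyp^n$ with $\lambda\leq\Lambda_n$. One may take $\Lambda_3=\frac{8\pi}{6-\pi}\approx2.8\pi$.
\end{cor}

\begin{rem}
Some hypothesis is necessary in general: Proposition \ref{MobiusProp} gives minimal M\"obius bands in $\Hyp^4$ that violate \eqref{MainEqn}. We do not know whether \eqref{MainEqn} holds for all minimal surfaces in $\Hyp^3$.
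\end{rem}

Theorem \ref{MainThm} comes from an estimate that sees more of the boundary than its length. Let $\gamma=\sum_{k\in\mathbb Z}\hat\gamma_ke^{ik\theta}$ be a closed $C^1$ curve in $\mathbb S^{n-1}\subset\Real^n$, parameterized by $\theta\in\Real/2\pi\mathbb Z$ with constant speed $\ell$. Set
\begin{equation}\label{EDefEqn}
F_\gamma(\xi)=\frac{\xi^2}{\ell^2}\sum_k\frac{k^2|\hat\gamma_k|^2}{k^2+\xi^2}\in(0,1),\qquad \mathcal E(\gamma)=-2\int_0^\infty\log F_\gamma(\xi)\,d\xi .
\end{equation}

\begin{thm}\label{FourierThm}
Suppose $\Sigma$ is area-minimizing, or is a disk with $\mathcal A(\Sigma)>-4\pi$. Fix $p_0$ and let $\gamma^1,\dots,\gamma^N\subset\mathbb S^{n-1}$ be the components of $\partial_\infty\Sigma$. Then $\mathcal A(\Sigma)\leq-\sum_i\mathcal E(\gamma^i)$. In particular, if $\partial_\infty\Sigma=\gamma$ is connected, then
$$
\mathcal A(\Sigma)\leq-2\pi-\frac{\pi}{\ell^2}\sum_k|k|(k^2-1)|\hat\gamma_k|^2 .
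$$
\end{thm}

The weights $|k|(k^2-1)$ are those of the second variation of $\mathcal A$ at a round circle \cite{AlMe}. Bishop \cite{Bi} showed that finiteness of renormalized area corresponds to $H^{3/2}$ regularity of the boundary; see also \cite{Ma}.

Finally, Bernstein conjectured a refinement of \eqref{BernsteinEqn} in $\Hyp^3$: if $\partial_\infty\Sigma$ bounds some minimal surface that is not a disk, then $\mathcal A(\Sigma)<-(2\pi)^{3/2}e^{-1/2}\approx-9.55$. Yao \cite{Y} proved this for smooth boundaries. We obtain better constants, for $C^2$ boundaries.

\begin{thm}\label{ThreeThm}
Let $\Sigma,\tilde\Sigma\subset\Hyp^3$ be minimal surfaces with the same $C^2$-regular asymptotic boundary, and suppose $\tilde\Sigma$ is not a disk. Then $\mathcal A(\Sigma)\leq-\pi^2\approx-9.87$. If $\Sigma$ is a disk, then $\mathcal A(\Sigma)\leq-4\pi$.
\end{thm}

The proof of \eqref{BernsteinEqn} compares $\Sigma$ with a cone, following Choe and Gulliver \cite{CG}. In Section \ref{CompetitorSec} we build a better competitor. It is a hyperbolic counterpart of the harmonic extension used in White's epiperimetric inequality \cite{W83}.

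A general minimal disk need not have less area than this competitor. In Section \ref{UniqueSec} we show that it does when $\mathcal A(\Sigma)>-4\pi$. The argument follows the plan of Nitsche's uniqueness theorem \cite{Ni}, which combines stability with a mountain pass. For versions of that theorem in curved three-manifolds see \cite{LJ,ALLS}. These assume that the boundary has total curvature at most $4\pi$, which fails for large pieces of $\Sigma$. Likewise, the hyperbolic stability criterion of Barbosa and do Carmo \cite{BdC} requires small area. We prove a criterion that involves only the second fundamental form and holds in every codimension. It combines the complex viewpoint on the second variation of Micallef \cite{Mi} with H\"ormander's $\bar\partial$ estimate \cite{H}.

\section{Background}\label{BackgroundSec}
Fix $p_0$ and use the hyperboloid model, with points $(u,\mathbf y)\in\Real\times\Real^n$, $u=\sqrt{1+|\mathbf y|^2}$, and $p_0=(1,\mathbf 0)$. Then $u=\cosh\dist(\cdot,p_0)$ and
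$$
g_{\Hyp^n}=|d\mathbf y|^2-\frac{(\mathbf y\cdot d\mathbf y)^2}{1+|\mathbf y|^2}.
$$
The Poincar\'e ball coordinate is $\mathbf x=\mathbf y/(1+u)$. To have $C^2$-regular asymptotic boundary means that the closure $\Sigma'$ of $\Sigma$ in the closed ball is a $C^2$ surface with boundary that meets $\mathbb S^{n-1}$ orthogonally.

Since $\nabla^2u=u\,g_{\Hyp^n}$, the vector field $\mathbf Z=\nabla\log(1+u)$ of \cite{CG} satisfies, for every $2$-plane $T$,
\begin{equation}\label{ZEqn}
|\mathbf Z|<1,\qquad \mathrm{div}_T\mathbf Z\geq\frac{2u}{1+u}-\frac{u^2-1}{(1+u)^2}=1 .
\end{equation}

For a closed curve $\gamma$ in $\Hyp^n$, let $\mathfrak a(\gamma)$ be the infimum of the areas of Lipschitz maps of the closed unit disk $\bar\Disk$ with boundary values $\gamma$. If two parameterized curves have length at most $L$ and are pointwise within distance $\delta$, then the geodesic homotopy between them has area at most $2\delta L$. Hence, their values of $\mathfrak a$ differ by at most $2\delta L$.

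Write $\Sigma_R=\Sigma\cap\bar B_R^{\Hyp^n}(p_0)$ and $\gamma_R=\partial\Sigma_R$. Let $A_R$ be the area of $\Sigma_R$ and $L_R$ the length of $\gamma_R$. For large $R$, the curve $\gamma_R$ is smooth, and its radial projection to $\mathbb S^{n-1}$ converges in $C^2$ to $\partial_\infty\Sigma$. By \cite[Proposition 3.2 and Lemma A.2]{B},
\begin{equation}\label{ExpansionEqn}
L_R=L_\infty\sinh R+o(1),\qquad \mathcal A(\Sigma)=\lim_{R\to\infty}(A_R-L_R).
\end{equation}
We also use \cite[Lemma 2.1]{B}, which rests on work of Bryant \cite{Br}. It says that either $\partial_\infty\Sigma$ is a round circle or $\lambda_c[\partial_\infty\Sigma]=L_\infty$ for some choice of $p_0$.

\begin{lem}\label{AsympLem}
As $R\to\infty$, the total curvature of $\gamma_R$ is $\int_{\gamma_R}|\mathbf k|=L_R+o(1)$. If $\partial_\infty\tilde\Sigma=\partial_\infty\Sigma$ is connected, then $\tilde L_R-L_R\to0$ and $\mathfrak a(\tilde\gamma_R)-\mathfrak a(\gamma_R)\to0$.
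\end{lem}
\begin{proof}
The radial projection of $\gamma_R$ has bounded curvature. So $|\mathbf k|^2=\coth^2R+O(\sinh^{-2}R)=1+O(e^{-2R})$, which gives the first claim. The second is immediate from \eqref{ExpansionEqn}.

By the proof of \cite[Proposition 3.1]{B}, the slice $\Sigma'\cap\{|\mathbf x|=1-t\}$ is parameterized by maps $\phi_t:\partial\Sigma'\to\Real^n$ that are bounded in $C^1$ and satisfy, uniformly in $p$,
$$
\phi_t(p)=(1-t)p+\tfrac12t^2\,\mathbf k^{\mathbb S^{n-1}}_{\partial\Sigma'}(p)+o(t^2).
$$
This expansion depends only on $\partial\Sigma'$. Thus, $\gamma_R$ and $\tilde\gamma_R$ have hyperbolic length $O(1/t)$ and are pointwise within hyperbolic distance $o(t)$. The last claim follows.
\end{proof}

\section{Area of spanning disks}\label{CompetitorSec}
We repeatedly use that, for $a,b\geq0$,
\begin{equation}\label{IntegralEqn}
\int_0^\infty\log\frac{\xi^2+a^2}{\xi^2+b^2}\,d\xi=\pi(a-b).
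\end{equation}

\begin{prop}\label{CompetitorProp}
Let $\gamma$ be a closed $C^1$ curve in $\Hyp^n$ whose $\mathbf y$ coordinate is $\sum_k\hat{\mathbf y}_ke^{ik\theta}$. Then
$$
\mathfrak a(\gamma)\leq2\int_0^\infty\log\Big(1+\sum_k\frac{k^2|\hat{\mathbf y}_k|^2}{k^2+\xi^2}\Big)d\xi .
$$
\end{prop}
\begin{proof}
The Fej\'er means of $\mathbf y$ converge in $C^1$ and do not increase the right hand side. So we may assume that $\mathbf y$ lies in the space $\mathcal H$ of $\Real^n$-valued trigonometric polynomials of some fixed degree.

Give $\mathcal H$ the inner product $\langle y,y'\rangle=\frac1{2\pi}\int y\cdot y'\,d\theta$, and let $\mathcal H_0$ be the subspace of elements with mean zero. Let $K$ be the operator that multiplies the $k$-th Fourier coefficient by $|k|$. For $y\in\mathcal H$ put $v=Ky\in\mathcal H_0$. Define an operator $S$ on $\mathcal H_0$ and a smooth function $W$ on $\mathcal H$ by
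$$
S=(K^2+v\otimes v)^{1/2},\qquad W(y)=\mathrm{tr}_{\mathcal H_0}(S-K).
$$
One has $\det(\xi^2+S^2)/\det(\xi^2+K^2)=1+\langle v,(\xi^2+K^2)^{-1}v\rangle$. By \eqref{IntegralEqn}, the claim is therefore that $\mathfrak a(\gamma)\leq2\pi W(\mathbf y)$.

Equip $\mathcal H$ with the complete hyperbolic metric
$$
G=\|dy\|^2-\frac{\langle y,dy\rangle^2}{1+\|y\|^2},\qquad G^{-1}=I+y\otimes y .
$$
As $dW(\eta)=\langle S^{-1}v,K\eta\rangle$, the $G$-gradient of $W$ is $\nabla W=(I+y\otimes y)KS^{-1}v$. Since $K(I+y\otimes y)K=S^2$ on $\mathcal H_0$,
\begin{equation}\label{EikonalEqn}
|\nabla W|_G^2=\langle S^{-1}v,S^2S^{-1}v\rangle=\|v\|^2=\|\partial_\theta y\|^2 .
\end{equation}

Let $y(t)$ solve $\dot y=-\nabla W$ with $y(0)=\mathbf y$. Then $\dot v=-Sv$. As $S\geq K\geq 1$ on $\mathcal H_0$, we get $|\dot y|_G=\|v\|=O(e^{-t})$. Hence, the solution exists for all $t\geq0$ and converges to a constant curve, where $W=0$. Moreover, $X(e^{-t+i\theta})=y(t)(\theta)$ defines a Lipschitz map $X:\bar\Disk\to\Hyp^n$ that spans $\gamma$.

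Clearly, $|X_\theta|_{\Hyp^n}\leq|\partial_\theta y|$. By the Cauchy--Schwarz inequality,
$$
\frac1{2\pi}\int|X_t|^2_{\Hyp^n}d\theta=\|\dot y\|^2-\frac1{2\pi}\int\frac{(y\cdot\dot y)^2}{1+|y|^2}d\theta\leq\|\dot y\|^2-\frac{\langle y,\dot y\rangle^2}{1+\|y\|^2}=|\dot y|_G^2 .
$$
Area is at most energy, so \eqref{EikonalEqn} gives
$$
\mathfrak a(\gamma)\leq\pi\int_0^\infty\big(|\dot y|_G^2+\|\partial_\theta y\|^2\big)dt=2\pi\int_0^\infty|\nabla W|_G^2\,dt=2\pi W(\mathbf y).\qedhere
$$
\end{proof}

\begin{lem}\label{ELem}
Let $\gamma\subset\mathbb S^{n-1}$ be as in \eqref{EDefEqn}. For each integer $m\geq0$,
\begin{equation}\label{ChordEqn}
\frac{\mathcal E(\gamma)}{2\pi}\geq2m+1-\frac{m(m+1)}{\ell}=\ell+\frac{(\ell-m)(m+1-\ell)}{\ell},
\end{equation}
with equality only if $\hat\gamma_k=0$ whenever $|k|\notin\{m,m+1\}$. Furthermore,
\begin{equation}\label{SobolevEqn}
\mathcal E(\gamma)\geq2\pi+\frac\pi{\ell^2}\sum_k|k|(k^2-1)|\hat\gamma_k|^2 .
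\end{equation}
\end{lem}
\begin{proof}
We have $\sum|\hat\gamma_k|^2=1$ and $\sum k^2|\hat\gamma_k|^2=\ell^2$. Let $p=m$ and $q=m+1$. As $k$ is an integer,
$$
\frac{p^2q^2+\xi^2k^2}{(p^2+\xi^2)(q^2+\xi^2)}-\frac{k^2}{k^2+\xi^2}=\frac{\xi^2(k^2-p^2)(k^2-q^2)}{(p^2+\xi^2)(q^2+\xi^2)(k^2+\xi^2)}\geq0 .
$$
Multiplying by $|\hat\gamma_k|^2$ and summing yields
$$
F_\gamma(\xi)\leq\frac{\xi^2(\xi^2+p^2q^2/\ell^2)}{(\xi^2+p^2)(\xi^2+q^2)} .
$$
Now \eqref{IntegralEqn} gives \eqref{ChordEqn} and its equality case.

For \eqref{SobolevEqn}, let $F_0=\xi^2/(\xi^2+1)$ and integrate
$$
-\log F_\gamma\geq-\log F_0+1-\frac{F_\gamma}{F_0}=-\log F_0+\frac1{\ell^2}\sum_k\frac{k^2(k^2-1)}{k^2+\xi^2}|\hat\gamma_k|^2 .\qedhere
$$
\end{proof}

\section{Stability and uniqueness of minimal disks}\label{UniqueSec}
The second variation of area of a minimal surface in $\Hyp^n$, in the direction of a normal field $\mathbf s$, is
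$$
Q(\mathbf s)=\int|\nabla^\perp\mathbf s|^2-|\mathbf s\cdot\mathbf A|^2+2|\mathbf s|^2\,dVol .
$$
We estimate it using a form of H\"ormander's inequality \cite{H}. Below, $\Delta_0$ and $dm$ are the Euclidean Laplacian and area measure on $\mathbb C$.

\begin{lem}\label{HormanderLem}
Let $\varphi$ be smooth and subharmonic on $\mathbb C$, with $\varphi\leq2\log(1+|z|)+C$. If $f\in C_c^\infty(\mathbb C)$ and $\varphi_{z\bar z}>0$ on the support of $f$, then
$$
\int|f|^2e^{-\varphi}dm\leq\int\frac{|f_{\bar z}|^2}{\varphi_{z\bar z}}e^{-\varphi}dm .
$$
\end{lem}
\begin{proof}
Work in $L^2(e^{-\varphi}dm)$. For $h\in C_c^\infty(\mathbb C)$, put $\bar\partial^*h=-h_z+\varphi_zh$. Integration by parts gives $\|\bar\partial^*h\|^2=\|h_{\bar z}\|^2+\|\sqrt{\varphi_{z\bar z}}\,h\|^2$. Hence,
$$
|\langle f,\bar\partial^*h\rangle|=|\langle f_{\bar z},h\rangle|\leq\|f_{\bar z}/\sqrt{\varphi_{z\bar z}}\|\,\|\bar\partial^*h\| .
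$$
A function orthogonal to every $\bar\partial^*h$ is entire. The growth bound on $\varphi$ excludes nonzero entire functions from $L^2(e^{-\varphi}dm)$. So the functions $\bar\partial^*h$ are dense, and the lemma follows.
\end{proof}

\begin{prop}\label{StabilityProp}
Let $D$ be a compact immersed minimal disk in $\Hyp^n$ with $\frac12\int_D|\mathbf A|^2<2\pi$. There is $c>0$ so that $Q(\mathbf s)\geq c\int_D|\mathbf s|^2$ for all normal fields $\mathbf s$ that vanish on $\partial D$.
\end{prop}
\begin{proof}
Write the metric of $D$ as $e^{2\phi}|dz|^2$ on $\Disk$. Set $\kappa=\frac12|\mathbf A|^2$ and $\mathbf q=\mathbf A(\partial_z,\partial_z)$, and extend the dot product complex bilinearly. The Gauss and Codazzi equations and minimality give
\begin{equation}\label{StructureEqn}
\begin{gathered}
\Delta_0\phi=(1+\kappa)e^{2\phi},\qquad\nabla^\perp_{\bar z}\mathbf q=0,\\
|\mathbf q|^2=\tfrac14\kappa e^{4\phi},\qquad|\mathbf s\cdot\mathbf A|^2=8e^{-4\phi}|\mathbf s\cdot\mathbf q|^2 .
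\end{gathered}
\end{equation}
By density, we may assume that $\mathbf s$ is smooth and compactly supported in a smaller disk $U\Subset\Disk$.

We first construct a tangent vector field with divergence almost one. Let $\sigma=\max_D|\mathbf Z|<1$. By \eqref{ZEqn} and minimality, every $\eta\in C_c^\infty(\Disk)$ satisfies
$$
\Big|\int_D\eta\Big|\leq\int_D|\eta|\,\Div\mathbf Z^\top\leq\sigma\int_D|\nabla\eta| .
$$
The Hahn--Banach theorem then gives a measurable vector field $\mathbf b_0$ with $|\mathbf b_0|\leq\sigma$ and $\Div\mathbf b_0=1$ weakly. Mollify the components of $e^{2\phi}\mathbf b_0$ at a small scale, and multiply the result by $(1-\epsilon)e^{-2\phi}$. This produces a smooth field $\mathbf b$ near $\bar U$ with
$$
|\mathbf b|\leq\sigma,\qquad1-2\epsilon<\Div\mathbf b<1 .
$$
Put $\mu=\kappa+1-\Div\mathbf b>\kappa$. For $\epsilon$ small, $\int_U\mu\,dVol<2\pi$.

Next we choose the weight. Extend $\mu e^{2\phi}$ from $U$ to a non-negative function $\hat\mu\in C_c^\infty(\mathbb C)$ with $\int\hat\mu\,dm<2\pi$, and set
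$$
\varphi(z)=\frac1\pi\int\log|z-\zeta|\,\hat\mu(\zeta)\,dm(\zeta).
$$
Then $\Delta_0\varphi=2\hat\mu$, and $\varphi$ satisfies the growth bound of Lemma \ref{HormanderLem}.

Let $\mathbf b^\flat$ be the one-form dual to $\mathbf b$ and let $\beta=\mathbf b^\flat(\partial_{\bar z})$. Solve $w_{\bar z}=\beta$ on $U$. Then $\Delta_0\mathrm{Re}\,w=4\,\mathrm{Re}\,\beta_z=e^{2\phi}\Div\mathbf b$. By \eqref{StructureEqn}, the function $2\phi-\varphi-2\,\mathrm{Re}\,w$ is harmonic on $U$. Since $U$ is simply connected, we may add a holomorphic function to $w$ so that
$$
|e^{-w}|^2e^{-\varphi}=e^{-2\phi}\quad\text{on }U .
$$

Now take $f=e^{-w}\,\mathbf s\cdot\mathbf q$, so that $f_{\bar z}=e^{-w}(\nabla^\perp_{\bar z}\mathbf s-\beta\mathbf s)\cdot\mathbf q$. Lemma \ref{HormanderLem} and \eqref{StructureEqn} give
\begin{align*}
\int_D|\mathbf s\cdot\mathbf A|^2dVol&=8\int|f|^2e^{-\varphi}dm\leq16\int_U\frac{|f_{\bar z}|^2e^{-\varphi}}{\mu e^{2\phi}}dm\\
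&\leq4\int_U\frac\kappa\mu\,|\nabla^\perp_{\bar z}\mathbf s-\beta\mathbf s|^2dm\leq\int_U|\nabla^\perp\mathbf s-\mathbf b^\flat\otimes\mathbf s|^2dVol .
\end{align*}
The last step uses that $\kappa<\mu$ and that $\mathbf s$ and $\mathbf b$ are real. After an integration by parts, the right hand side equals
$$
\int_U|\nabla^\perp\mathbf s|^2+(\Div\mathbf b+|\mathbf b|^2)|\mathbf s|^2\,dVol .
$$
As $\Div\mathbf b+|\mathbf b|^2\leq1+\sigma^2$, the proposition holds with $c=1-\sigma^2$.
\end{proof}

Let $\gamma\subset\Hyp^n$ be a smooth Jordan curve with three marked points. Let $\mathcal C(\gamma)$ be the set of maps $X\in C^0\cap W^{1,2}(\bar\Disk;\Hyp^n)$ that parameterize $\gamma$ weakly monotonically on $\partial\Disk$ and send $1,i,-1$ to the marked points. Write $E(X)=\frac12\int|\nabla X|^2$, and write $d_\infty$ for the uniform distance between maps.

A \emph{Plateau solution} is a weakly conformal harmonic element of $\mathcal C(\gamma)$. Its area is $E(X)$. By Morrey \cite{Mo}, some Plateau solution has area $\mathfrak a(\gamma)$. Every Plateau solution is smooth up to the boundary and has finitely many branch points, those on the boundary being of even order \cite{HH,Ka}. The Gauss equation and the Gauss--Bonnet formula \cite{Ka} give
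\begin{equation}\label{GBEqn}
\frac12\int|\mathbf A|^2+2\pi B\leq\int_\gamma|\mathbf k|-2\pi-E(X).
\end{equation}
Here the integer $B\geq0$ is the total interior branching order plus half the total boundary branching order.

\begin{prop}\label{NitscheProp}
Suppose some Plateau solution $X_*$ for $\gamma$ satisfies
$$
\int_\gamma|\mathbf k|-E(X_*)<4\pi .
$$
Then $X_*$ is the only Plateau solution for $\gamma$. In particular, $E(X_*)=\mathfrak a(\gamma)$.
\end{prop}
\begin{proof}
By Lemma \ref{MountainLem}(1), there is a Plateau solution $X_0$ of \emph{largest} area. It also satisfies the hypothesis. By \eqref{GBEqn}, $X_0$ is an immersion of $\bar\Disk$ with $\frac12\int|\mathbf A|^2<2\pi$. So it is strictly stable by Proposition \ref{StabilityProp}.

We use the following theorem of White \cite{W94}; see also \cite{IM}. A smooth compact embedded strictly stable minimal submanifold, possibly with boundary, has a neighborhood in which it is the unique mass minimizer among homologous integral currents. Extend $X_0$ slightly past $\partial\Disk$ and use the normal exponential map to pull the hyperbolic metric back to a thin contractible tube. We apply White's theorem to the zero section $\bar\Disk$ in this tube.

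Let $X\in\mathcal C(\gamma)$ be harmonic, with $d_\infty(X,X_0)$ small. Then $X$ lifts to a map $\hat X$ into the tube. As $\gamma$ is embedded, $\hat X$ parameterizes $\partial\Disk$ monotonically. Therefore,
$$
E(X)\geq\mathrm{Area}(X)\geq\mathbf M(\hat X_\#[\Disk])\geq E(X_0).
$$
If equality holds throughout, then $X$ is weakly conformal and $\hat X_\#[\Disk]=[\Disk]$ without cancellation. In that case $\hat X$ is a holomorphic map of $\Disk$ to itself of degree one that fixes three boundary points. Hence $X=X_0$.

Thus, $X_0$ is a strict local minimum in the sense of Lemma \ref{MountainLem}(2). By that lemma, any second Plateau solution would produce one of larger area than $X_0$, which is impossible.
\end{proof}

\begin{cor}\label{LeastAreaCor}
Let $\Sigma\subset\Hyp^n$ be a disk with $\mathcal A(\Sigma)>-4\pi$. Then $A_R=\mathfrak a(\gamma_R)$ for large $R$. If $\partial_\infty\tilde\Sigma=\partial_\infty\Sigma$, then $\tilde\gamma_R$ has exactly one Plateau solution for large $R$. If $\tilde\Sigma$ is also a disk, then $\mathcal A(\tilde\Sigma)=\mathcal A(\Sigma)$.
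\end{cor}
\begin{proof}
By \eqref{ExpansionEqn} and Lemma \ref{AsympLem}, $\int_{\gamma_R}|\mathbf k|-A_R\to-\mathcal A(\Sigma)<4\pi$. So Proposition \ref{NitscheProp} applies to $\Sigma_R$ and gives the first claim.

Using Lemma \ref{AsympLem} again, $\int_{\tilde\gamma_R}|\mathbf k|-\mathfrak a(\tilde\gamma_R)\to-\mathcal A(\Sigma)$. So the proposition also applies to a least area disk spanning $\tilde\gamma_R$. If $\tilde\Sigma$ is a disk, then $\tilde\Sigma_R$ must be this disk, and $\tilde A_R-\tilde L_R=A_R-L_R+o(1)$.
\end{proof}

\section{Equivariant examples}
We consider maps into $\Hyp^4\subset\Real\times\mathbb C^2$ of the form
\begin{equation}\label{AnsatzEqn}
X(t,\theta)=(u(t),\,y_1(t)e^{i\theta},\,y_2(t)e^{2i\theta}),\qquad u^2=1+y_1^2+y_2^2 .
\end{equation}
Symmetry reductions of this kind are well known; see \cite{DF,Ng}. Put
$$
\rho^2=y_1^2+4y_2^2,\qquad W=\sqrt{5+\rho^2+4u}-3 .
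$$
Direct differentiation shows that $|\nabla W|=\rho$ for the hyperbolic metric on the $(y_1,y_2)$-plane. This is the two-frequency case of \eqref{EikonalEqn}. If \eqref{AnsatzEqn} parameterizes the end of a surface $\Sigma$, then $u=\cosh R$ and $2\pi\rho=L_R$ along $\gamma_R$. Hence,
\begin{equation}\label{WAsympEqn}
2\pi W-L_R\to-6\pi+\frac{8\pi^2}{L_\infty},\quad R\to\infty .
\end{equation}

\begin{prop}\label{DiskProp}
Each $\Gamma_\alpha$ bounds an embedded minimal disk $\Sigma_\alpha\subset\Hyp^4$ with smooth asymptotic boundary. It satisfies $\mathcal A(\Sigma_\alpha)=-6\pi+8\pi^2/L_\infty$, where $L_\infty=2\pi\sqrt{1+3\sin^2\alpha}$.
\end{prop}
\begin{proof}
Choose $a\in(0,1/\sqrt3]$ and $b\geq0$ with
$$
\cos\alpha=\frac{4a}{\sqrt3(1+a^2)},\qquad b^2=\frac{1-3a^2}{3-a^2}.
$$
For $t<0$, use the two-soliton formulas
\begin{align*}
\tau&=1-3a^2e^{2t}-3b^2e^{4t}+a^2b^2e^{6t},&\tau_1&=2\sqrt3\,a\,(e^t+b^2e^{5t}),\\
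\tau_0&=1+3a^2e^{2t}+3b^2e^{4t}+a^2b^2e^{6t},&\tau_2&=2\sqrt3\,b\,(e^{2t}-a^2e^{4t}).
\end{align*}
Here $\dot\tau<0$ for $t\leq0$, and $\tau(0)=0$. Comparing coefficients verifies that
\begin{gather*}
\tau_0^2-\tau_1^2-\tau_2^2=\tau^2,\qquad\ddot\tau-6\dot\tau=4(\tau_0-\tau),\\
\ddot\tau_k\tau-2\dot\tau_k\dot\tau+\tau_k\ddot\tau=k^2\tau_k\tau\quad\text{for }k=0,1,2 .
\end{gather*}
Take $(u,y_1,y_2)=(\tau_0,\tau_1,\tau_2)/\tau$ in \eqref{AnsatzEqn}, and let $w=-\dot\tau/\tau$. The last identity says that $X_{tt}+X_{\theta\theta}=2\dot wX$. So $X$ is harmonic, with energy density $|\nabla X|^2=2\dot w$.

In the ball model, with $z=e^{t+i\theta}\in\Disk$, the map is
$$
\mathbf x(z)=\frac{\sqrt3}{1+a^2b^2|z|^6}\Big(az(1+b^2|z|^4),\ bz^2(1-a^2|z|^2)\Big).
$$
Its Hopf differential is holomorphic on $\Disk$ and rotation invariant, and so vanishes. Thus, $X$ is conformal and minimal, and $\rho^2=\dot w$.

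The first component of $\mathbf x$ determines $\arg z$, and $1-|\mathbf x|^2=\tau/(1+a^2b^2|z|^6)$ has negative $t$-derivative. So $\mathbf x$ is a smooth embedding of $\bar\Disk$ with boundary $\Gamma_\alpha$. Being minimal, it meets $\mathbb S^3$ orthogonally \cite[(3.1)]{B}.

Finally, $A_R=2\pi\int_{-\infty}^t\rho^2=2\pi w$. The second identity gives
$$
\rho^2=\dot w=w^2+6w-4(u-1),
$$
that is, $w=W$. The formula for $\mathcal A(\Sigma_\alpha)$ now follows from \eqref{WAsympEqn}.
\end{proof}

\begin{prop}\label{MobiusProp}
There are embedded minimal M\"obius bands in $\Hyp^4$ with $C^2$-regular asymptotic boundary for which \eqref{MainEqn} fails.
\end{prop}
\begin{proof}
Solve the harmonic map equation for \eqref{AnsatzEqn} with $y(0)=(0,\epsilon)$ and $\dot y(0)=(2\epsilon,0)$, where $y=(y_1,y_2)$. In the hyperbolic metric, $|\dot y|^2-\rho^2$ is conserved and vanishes initially. So $X$ is conformal, and
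$$
\ddot y_k=(k^2+2\rho^2)y_k,\qquad\ddot u=2\rho^2u .
$$
For $t>0$, the functions $y_1,y_2,u$ are positive and increasing. Since $\rho^2\geq u^2-1$, the function $u$ blows up at a finite time $t_*$. As $X(-t,\theta+\pi)=X(t,\theta)$, the image is a properly embedded M\"obius band.

To check the boundary regularity, let $\sigma=1/u$ and $\eta_k=y_k/u$, so that $\mathbf x=(\eta_1e^{i\theta},\eta_2e^{2i\theta})/(1+\sigma)$. The equations become
$$
\tfrac{d}{dt}(\sigma^{-2}\dot\eta_k)=k^2\sigma^{-2}\eta_k,\qquad\dot\sigma^2+\dot\eta_1^2+\dot\eta_2^2=\eta_1^2+4\eta_2^2 .
$$
Integrating the first shows that, as $t\to t_*$, each $\eta_k$ increases to a positive limit and $\dot\eta_k\to0$. By the second, $\dot\sigma$ has a negative limit. L'H\^opital's rule then shows that $\dot\eta_k/\sigma$ converges. Hence, so do $\ddot\eta_k$ and $\ddot\sigma$. The asymptotic boundary is therefore $C^2$-regular.

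Since $|\dot y|=|\nabla W|=\rho$, we have $\rho^2=\frac d{dt}W(y)+\frac12|\dot y-\nabla W|^2$. Consequently,
$$
\frac{A_R}{2\pi}-W(y(t))=\frac12\int_0^t|\dot y-\nabla W|^2-W(y(0)).
$$
As $\epsilon\to0$, $y/\epsilon\to(2\sinh t,\cosh2t)$ in $C^1([0,1])$, while $W=\frac12y_1^2+y_2^2+O(|y|^4)$. So for $t\geq1$ the right hand side is at least
$$
\epsilon^2\Big(\int_0^1(2e^{-2s}+2e^{-4s})\,ds-1+o(1)\Big),
$$
which is positive for small $\epsilon$. By \eqref{WAsympEqn}, $\mathcal A>-6\pi+8\pi^2/L_\infty\geq-6\pi+8\pi^2/\lambda$.
\end{proof}

\section{Proof of the main theorem}
We begin with the estimate in terms of $\mathcal E$.

\begin{proof}[Proof of Theorem \ref{FourierThm}]
Let $\gamma_R^i$ be the components of $\gamma_R$. For large $R$ we have $A_R\leq\sum_i\mathfrak a(\gamma_R^i)$, either by area-minimality or by Corollary \ref{LeastAreaCor}.

Parameterize $\gamma_R^i$ with constant speed $\nu$. Let $F_R$ be the function in \eqref{EDefEqn} associated to its radial projection to $\mathbb S^{n-1}$. Proposition \ref{CompetitorProp} bounds $\mathfrak a(\gamma_R^i)$ by $2\int_0^\infty\log(1+\nu^2F_R/\xi^2)\,d\xi$. By \eqref{IntegralEqn}, the length of $\gamma_R^i$ is $2\pi\nu=2\int_0^\infty\log(1+\nu^2/\xi^2)\,d\xi$. Hence,
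$$
2\pi\nu-\mathfrak a(\gamma_R^i)\geq2\int_0^\infty\log\frac{\xi^2+\nu^2}{\xi^2+\nu^2F_R(\xi)}\,d\xi .
$$
The integrand is non-negative. As $R\to\infty$, $\nu\to\infty$ and $F_R\to F_{\gamma^i}$ pointwise. Summing over $i$ and using Fatou's lemma and \eqref{ExpansionEqn} gives $-\mathcal A(\Sigma)\geq\sum_i\mathcal E(\gamma^i)$. The last claim follows from \eqref{SobolevEqn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Suppose first that $\Sigma$ is a disk with $\mathcal A(\Sigma)\leq-4\pi$. If $\lambda<4\pi$, then the right hand side of \eqref{MainEqn} exceeds $-4\pi$. If $\lambda\geq4\pi$, then it is at least $-\lambda$, and $-\lambda>\mathcal A(\Sigma)$ by \eqref{BernsteinEqn}. In both cases \eqref{MainEqn} holds strictly.

Now suppose that $\Sigma$ is a disk with $\mathcal A(\Sigma)>-4\pi$, and let $\gamma=\partial_\infty\Sigma$. Theorem \ref{FourierThm} and \eqref{ChordEqn} with $m=1$ give, for every $p_0$,
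$$
\mathcal A(\Sigma)\leq-\mathcal E(\gamma)\leq-6\pi+\frac{8\pi^2}{L_\infty}.
$$
Taking the supremum of $L_\infty$ over $p_0$ proves \eqref{MainEqn}.

Assume equality holds. Unless $\gamma$ is a round circle, that is, equivalent to $\Gamma_0$, we may choose $p_0$ with $L_\infty=\lambda$. Then equality holds in \eqref{ChordEqn}, and so
$$
\gamma=\mathrm{Re}(\mathbf v_1e^{i\theta}+\mathbf v_2e^{2i\theta}),\qquad\mathbf v_1,\mathbf v_2\in\mathbb C^n .
$$
The non-constant Fourier coefficients of $|\gamma|^2\equiv1$ vanish. This gives
$$
\mathbf v_2\cdot\mathbf v_2=\mathbf v_1\cdot\mathbf v_2=\mathbf v_1\cdot\mathbf v_1=\bar{\mathbf v}_1\cdot\mathbf v_2=0 .
$$
Also $\mathbf v_1\neq0$, as $\gamma$ is embedded. So $\gamma$ is congruent to some $\Gamma_\alpha$.

Conversely, apply \eqref{MainEqn} to the disk $\Sigma_\alpha$ of Proposition \ref{DiskProp}. This shows that
$$
\lambda_c[\Gamma_\alpha]=2\pi\sqrt{1+3\sin^2\alpha}
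$$
and that $\Sigma_\alpha$ gives equality. These values of $\lambda_c$ fill $[2\pi,4\pi)$. As $\mathcal A(\Sigma_\alpha)>-4\pi$, Corollary \ref{LeastAreaCor} shows that every other disk with the same ideal boundary also gives equality.

Finally, let $\Sigma$ be area-minimizing. For $x>0$ with fractional part $\{x\}$, set
$$
g(x)=\max_{m\geq0}\,(x-m)(m+1-x)=\{x\}(1-\{x\}).
$$
This function is subadditive. Indeed, $g(x)+g(x')-g(x+x')$ equals either $2\{x\}\{x'\}$ or $2(1-\{x\})(1-\{x'\})$. Let $2\pi\ell_i$ be the length of $\gamma^i$, and let $\ell=\sum_i\ell_i=L_\infty/2\pi$. By Theorem \ref{FourierThm} and \eqref{ChordEqn},
$$
-\frac{\mathcal A(\Sigma)}{2\pi}\geq\sum_i\Big(\ell_i+\frac{g(\ell_i)}{\ell_i}\Big)\geq\ell+\frac{g(\ell)}\ell\geq2m+1-\frac{m(m+1)}\ell .
$$
Taking the supremum over $p_0$ yields \eqref{MinimizerEqn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThreeThm}]
If $\Sigma$ is disconnected, then applying \eqref{BernsteinEqn} to each component gives $\mathcal A(\Sigma)\leq-4\pi$. If $\Sigma$ is connected and is not a disk, then its double across $\mathbb S^2$ has positive genus and Willmore energy $-2\mathcal A(\Sigma)$ \cite{AM}. As noted in \cite[Remark 1.2]{B}, the theorem of Marques and Neves \cite{MN} then gives $\mathcal A(\Sigma)\leq-\pi^2$.

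It remains to rule out that $\Sigma$ is a disk with $\mathcal A(\Sigma)>-4\pi$. In that case, for large $R$, the surface $\tilde\Sigma_R$ has connected boundary. It has no closed components, so it is connected and divides $\bar B_R^{\Hyp^3}(p_0)$ into two compact regions $\Omega_\pm$. Each region has two mean convex faces meeting at angles less than $\pi$. The curve $\tilde\gamma_R$ is null-homotopic in each region, as it bounds a disk in $\partial B_R^{\Hyp^3}(p_0)$.

Under these conditions, Meeks and Yau \cite{MY} show that $\tilde\gamma_R$ bounds embedded minimal disks $D_\pm\subset\Omega_\pm$. By Corollary \ref{LeastAreaCor}, $D_+=D_-$. So this disk lies in $\Omega_+\cap\Omega_-=\tilde\Sigma_R$, and hence equals $\tilde\Sigma_R$. This contradicts that $\tilde\Sigma$ is not a disk.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AllCor}]
If $n=3$ and $\lambda\leq\frac{8\pi}{6-\pi}$, then the right hand side of \eqref{MainEqn} is at least $-\pi^2$. So Theorem \ref{ThreeThm} covers the surfaces that are not disks.

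For general $n$, Anderson's monotonicity formula \cite{An} bounds the area of $\Sigma$ in any ball of radius $r$ by $\lambda(\cosh r-1)$. Consider a sequence of surfaces through a fixed point with $\lambda\to2\pi$. By Allard's theorem \cite{Al}, a subsequence converges smoothly. The limit gives equality in the monotonicity formula and so is totally geodesic. Hence, there is $\Lambda_n\in(2\pi,4\pi)$ so that $\lambda\leq\Lambda_n$ implies $|\mathbf A|<1$ everywhere.

In this case $\nabla^2_\Sigma u=u\,g_\Sigma+\mathbf A\cdot\nabla u$ is positive definite, because $|\nabla u|<u$. As $u$ is proper, each component of $\Sigma$ is a disk. If there is only one, then Theorem \ref{MainThm} applies. Otherwise, $\mathcal A(\Sigma)\leq-4\pi$ and \eqref{MainEqn} is immediate.
\end{proof}

\appendix
\section{A mountain pass lemma}
The following is a version of the theorem of Morse--Tompkins and Shiffman, which Str\"ohmer \cite{St} extended to non-positive curvature. We prove the form that we need by Courant's method of polygons \cite[Chapter VI]{Co}.

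\begin{lem}\label{MountainLem}
Let $\gamma\subset\Hyp^n$ be a smooth Jordan curve.
\begin{enumerate}
\item There is a Plateau solution of largest area.
\item Let $X_0\neq X_1$ be Plateau solutions with $E(X_1)\leq E(X_0)$. Suppose there is $\epsilon_0>0$ so that $E(X)>E(X_0)$ for all harmonic $X\in\mathcal C(\gamma)$ with $0<d_\infty(X,X_0)\leq\epsilon_0$. Then some Plateau solution has area greater than $E(X_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use three standard properties of maps into $\Hyp^n$; see \cite{Mo,KS}. Harmonic extensions exist and minimize energy. The distance between two harmonic maps is subharmonic. The pointwise midpoint of two maps $X,X'$ has energy at most
\begin{equation}\label{ConvexEqn}
\tfrac12E(X)+\tfrac12E(X')-\tfrac18\int|\nabla\dist(X,X')|^2 .
\end{equation}

Let $\gamma_j$ be either $\gamma$ itself or a sequence of inscribed geodesic polygons with mesh tending to zero and with the marked points among their vertices. Suppose $X^j\in\mathcal C(\gamma_j)$ are harmonic and have bounded energy. By the Courant--Lebesgue lemma and the maximum principle, a subsequence converges uniformly on $\bar\Disk$, and smoothly on $\Disk$, to a harmonic map $X\in\mathcal C(\gamma)$ with $E(X)\leq\liminf E(X^j)$. The same holds for maps spanning a fixed polygon.

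\emph{Step 1: Plateau solutions for $\gamma_j$ have bounded area, and no area is lost in the limit.}
Such a solution is smooth up to the boundary away from the vertices. Cutting off the vertices along Courant--Lebesgue arcs shows that, for every smooth vector field $\mathbf V$ on $\Hyp^n$,
$$
\int_{X^j}\mathrm{div}_T\mathbf V\,dVol\leq\int_{\gamma_j}|\mathbf V| .
$$
Here $T$ is the tangent plane of $X^j$. Taking $\mathbf V=\mathbf Z$ bounds the area by the length of $\gamma_j$.

Next, let $d=\dist(\cdot,\gamma)$. In a fixed tube about $\gamma$, one has $\nabla^2d=d^{-1}\Pi+O(1)$, where $\Pi+\nabla d\otimes\nabla d$ is the orthogonal projection onto a hyperplane. This projection has trace at least one on every $2$-plane. Take $\mathbf V=\eta(d)\nabla d$, supported in the tube, with $\eta(d)=d$ for $d\leq\epsilon$, $0\leq\eta\leq2\epsilon$ and $\eta'\geq-C\epsilon$. Then $\mathrm{div}_T\mathbf V\geq1-C\epsilon$ where $d\leq\epsilon$, and $\mathrm{div}_T\mathbf V\geq-C\epsilon$ elsewhere. So the area of $X^j$ in $\{d\leq\epsilon\}$ is at most $C\epsilon$, uniformly in $j$.

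It follows that the limit $X$ is a Plateau solution with $E(X)=\lim E(X^j)$. Taking $\gamma_j=\gamma$ proves (1).

\emph{Step 2: Courant's function.}
Fix one of the polygons $P$, with vertices $p_1,\dots,p_N$. Let $\Omega$ be the set of cyclically ordered tuples $\omega=(\omega_1,\dots,\omega_N)$ of distinct points of $\partial\Disk$ in which the entries corresponding to the marked points are $1,i,-1$. This is a product of open simplices. Set
$$
\Theta(\omega)=\min\{E(X):X\in\mathcal C(P),\ X(\omega_l)=p_l\text{ for all }l\}.
$$
The minimum is attained, by compactness. The edges of $P$ are geodesic, so the admissible class is closed under taking midpoints. By \eqref{ConvexEqn}, the minimizer $X_\omega$ is unique.

Composing with diffeomorphisms close to the identity shows that $\Theta$ is continuous. Compactness and uniqueness then show that $\omega\mapsto X_\omega$ is continuous in $C^0\cap W^{1,2}$. By equicontinuity, the sublevel sets of $\Theta$ are compact.

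Let $\psi_s$ be the flow of a vector field $V$ on $\bar\Disk$ that is tangent to $\partial\Disk$ and vanishes at $1,i,-1$. We have
$$
\Theta(\psi_s\omega)\leq E(X_\omega\circ\psi_s^{-1}),\qquad\Theta(\omega)\leq E(X_{\psi_s\omega}\circ\psi_s).
$$
Hence, $\frac d{ds}\big|_{s=0}\Theta(\psi_s\omega)$ exists and equals the inner variation of $E$ at $X_\omega$ along $V$. This is continuous in $\omega$, so $\Theta$ is $C^1$.

At a critical point of $\Theta$, all these inner variations vanish. By the conformal invariance of $E$, so do the inner variations along all fields tangent to $\partial\Disk$. Therefore, $X_\omega$ is weakly conformal and is a Plateau solution for $P$.

\emph{Step 3: The mountain pass.}
Now let the $\gamma_j$ be polygons, with Courant functions $\Theta_j$. Fix $0<\epsilon<\min\{\epsilon_0,d_\infty(X_0,X_1)\}$. By compactness and the hypothesis of (2), there is $\delta>0$ with the following property: for large $j$, every harmonic $X\in\mathcal C(\gamma_j)$ with $d_\infty(X,X_0)=\epsilon$ has $E(X)\geq E(X_0)+\delta$.

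For $a=0,1$, let $\omega^a_j$ consist of preimages under $X_a|_{\partial\Disk}$ of the vertices of $\gamma_j$. Projecting the arcs of $\gamma$ proportionally onto their chords changes $X_a|_{\partial\Disk}$ by $o(1)$ in the Lipschitz norm. So $\Theta_j(\omega_j^a)\leq E(X_a)+o(1)$. By the maximum principle, $X_{\omega_j^a}\to X_a$ uniformly.

Consequently, for large $j$, every path from $\omega_j^0$ to $\omega_j^1$ contains a point where $\Theta_j\geq E(X_0)+\delta$. This exceeds the values of $\Theta_j$ at the endpoints. The finite dimensional mountain pass theorem now gives a Plateau solution for $\gamma_j$ with area at least $E(X_0)+\delta$. Letting $j\to\infty$ and using Step 1 proves (2).
\end{proof}

\end{document}
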